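# Ancestral strings and optimal sequence length under a constant rate of insertions and deletions

Claude

*Autonomous unpublished manuscript*

## Abstract

A random binary string of length $k$ evolves down a binary tree with $n$ leaves and depth $D$ by substitutions, insertions and deletions. We prove two results for mutation probabilities below suitable constants, in a regime where indels (insertions and deletions) are rarer than substitutions.

First, the root string can be recovered from the unaligned leaf strings, up to a small fraction of edits, with failure probability $e^{-\Omega(k)}$ at every depth.

Second, with discretized branch lengths and with insertion and deletion probability $p$, the sequence length needed to recover the tree is $\Theta((1+pD)\log n)$. For balanced trees and constant $p$ this is $\Theta(\log^2 n)$. The previous bounds were $\Omega(\log n)$ and $O(\log^\kappa n)$ for a large constant $\kappa$. Both algorithms run in polynomial time.

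## 1. Introduction

### 1.1 The model

We use the CFN-Indel model [ADHR, GZ]. Let $T$ be a rooted binary tree with $n$ labelled leaves. The root carries a uniform string in $\{\pm1\}^k$. Along each edge $e$, each site undergoes three events, all independently:

- it is flipped with probability $p_{\rm sub}(e)<1/2$;
- it is deleted with probability $p_{\rm del}(e)$;
- a new site with a uniform bit is inserted to its right with probability $p_{\rm ins}(e)$.

Write $X_v$ for the string at $v$ and $N_v$ for its length. Only the leaf strings are observed, and they are not aligned. Following [GZ], the length of an edge is
$$\lambda(e)=-\ln(1-2p_{\rm sub}(e))-\ln(1-p_{\rm del}(e))+\tfrac12\ln(1+p_{\rm ins}(e)-p_{\rm del}(e)).$$

### 1.2 Previous results

**Recovering the tree.** Without indels, $k=\Theta(\log n)$ is optimal below the Kesten–Stigum threshold. Mossel [M04] proved this for balanced trees, and Daskalakis, Mossel and Roch [DMR] for general trees with discretized lengths. See also [MHR].

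With indels, Daskalakis and Roch [DR13] obtained $k=\mathrm{poly}(n)$. Andoni, Braverman and Hassidim [ABH] obtained polylogarithmic $k$ for indel probabilities $O(1/\log^2n)$.

The best previous result is due to Ganesh and Zhang [GZ]. They allow constant, nearly balanced, insertion and deletion probabilities, and discretized lengths up to the Kesten–Stigum threshold. For trees of polylogarithmic depth they use $k=\log^\kappa n$, where $\kappa$ is a sufficiently large constant. The lower bound for balanced trees was $\Omega(\log n)$, so the correct exponent remained open.

**Recovering the root string.** Andoni, Daskalakis, Hassidim and Roch [ADHR] introduced this problem as *trace reconstruction on a tree*. They obtained a position-by-position guarantee on $d$-ary trees with $d$ large, for indel probabilities $O(k^{-2/3}/\log n)$. The algorithm of [GZ] estimates block sums of ancestral strings, but not the strings. The results of [FR, LR] concern densely sampled trees of bounded height. To my knowledge, no previous result covers deep binary trees with a constant indel probability per site and edge.

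### 1.3 New results

Write $\mathrm{ed}$ for edit distance.

**Theorem 1 (ancestral strings).** There are absolute constants $g_0,C_0>0$ with the following property. For all $f,\eta>0$ there are $p_0,c,C>0$ and a deterministic polynomial-time algorithm such that, on every rooted binary tree with
$$f\le p_{\rm sub}(e)\le g\le g_0,\qquad p_{\rm ins}(e),\,p_{\rm del}(e)\le p_0,$$
the algorithm, given the tree and the leaf strings, outputs $Y$ with
$$\Pr\big[\mathrm{ed}(Y,X_{\rm root})>(C_0g+\eta)k\big]\le Ce^{-ck}.$$

There is no restriction on the size, depth or shape of the tree.

Put $\lambda_0=g_0/3$. Let $\mathcal M(\Delta,p)$ be the class of models in which all indel probabilities are at most $p$, and every $\lambda(e)$ is a positive integer multiple of $\Delta$ and at most $\lambda_0$. This is the discretization used in [GZ].

**Theorem 2 (topology).** For every $0<\Delta\le\lambda_0$ there are $p_0,C>0$ and a deterministic polynomial-time algorithm, given only the leaf strings, such that for every model in $\mathcal M(\Delta,p_0)$,
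$$\Pr\big[\text{the output is not the unrooted topology of }T,\ \text{and }\min_vN_v\ge C\log n\big]\le\frac1{2n}.$$

**Theorem 3 (optimal length).**

(a) Let $0\le b\le p\le p_0$. Consider a model in $\mathcal M(\Delta,p)$ of depth at most $D$, with $p_{\rm del}(e)-p_{\rm ins}(e)\le b$ for all $e$. The algorithm of Theorem 2 succeeds with probability at least $1-1/n$ if
$$k\ge C'(\Delta)\,e^{2bD}(1+pD)\log n.$$

(b) There is an absolute constant $c>0$ such that the following holds for large $n$ and every integer $D\in[\log_2n,\sqrt n]$. There is a tree shape with $n$ leaves and depth $D$ with this property. Label its leaves uniformly at random. Give every edge the same substitution probability and $p_{\rm ins}=p_{\rm del}=p\le1/2$. If $1\le k\le c(1+pD)\log n$, then every estimator finds the topology with probability less than $1/2$.

So when $p_{\rm ins}=p_{\rm del}=p\le p_0$, the optimal length in this range of depths is $\Theta((1+pD)\log n)$. Here $p$ may depend on $n$. For complete binary trees and constant $p$, **the optimal exponent is $\kappa=2$**. For these trees, length $O(\log n)$ suffices exactly when $p=O(1/\log n)$.

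The constants in the upper bounds are very small, and $p_0$ depends on $f$ or $\Delta$. In particular, the upper bounds do not cover the whole parameter range of [GZ], and the optimal length near the Kesten–Stigum threshold remains open. The lower bound holds for all substitution probabilities.

### 1.4 Method

The starting point is the argument of Daskalakis and Roch [DR15] for a constant rate of horizontal gene transfer. There, a long root-to-leaf path typically suffers many events. Nevertheless, a typical vertex has a dense event-free subtree below it, a *diluted subtree* in the sense of Mossel [M01]. Any two such subtrees intersect, and this lets a recursive algorithm identify ancestral objects consistently.

We apply this idea to each site separately. A candidate ancestral site is a set of mutually aligned positions in a large fraction of the descendants. Any three candidates share a descendant, so the candidates are totally ordered and form a string. Dense subtrees and percolation also appear in [ADHR, ABH, LR], at much smaller indel probabilities.

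At a constant rate, alignment errors occur at essentially every vertex. They can spread along the string, and inherited repeats make them correlated between siblings. We confine the spread to maximal-function "shadows". We then trace all damage back to primary faults by a counting argument in the style of Toom [T].

## 2. The ancestral algorithm

### 2.1 Setting

The *history* is the record of all insertions and deletions. It determines the ordered list of sites at each vertex.

Given the history, assign to each site $s$ an independent *character* $(\sigma_v(s))_{v\in T}$. It is uniform at the root and flips on edge $e$ with probability $p_{\rm sub}(e)$. It is defined even at vertices where $s$ is absent. Let $X_v$ list $\sigma_v(s)$ over the sites present at $v$. This gives the correct law, since a character is uniform at the vertex where its site first appears.

In Sections 2–5, $\tau$ is a rooted binary tree whose leaves are leaves of $T$ and whose edges are edge-disjoint downward paths of $T$. For Theorem 1, $\tau=T$. We assume:

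- every $T$-edge has $p_{\rm sub}\ge f$ and indel probabilities at most $p_0$;
- every $\tau$-edge has net flip probability at most $g\le g_0$.

Since $g_0\le1/4$, a $\tau$-edge contains at most $1/f$ edges of $T$. We condition on the length of the string at the root $\rho$ of $\tau$.

Fix
$$m=2^{15},\qquad t=200,\qquad M=2^{\lceil15/f\rceil}.$$
Choose $g_0$ so that $q:=2m^2\sqrt{2mg_0}$ satisfies $(m+1)\sqrt q\le10^{-3}$.

A *step vertex* is a non-leaf vertex of $\tau$ whose depth in $\tau$ is divisible by 15. Its *step* consists of the next 15 levels of $\tau$-edges below it, which number fewer than $2m$. Different steps are edge-disjoint.

The *inputs* $u_1,\dots,u_m$ of a step vertex are its descendants 15 levels below. A leaf reached after $d<15$ levels is listed $2^{15-d}$ times. Each input is a leaf or a step vertex. A site of $v$ has at most $M$ descendant sites at each input, counting itself and everything inserted from it.

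### 2.2 The algorithm

The algorithm has one parameter, a large integer $B$. Let $\mathrm{Maj}$ denote majority, with ties resolved in favour of the first argument. It is an odd function.

At a leaf put $Y_v=X_v$. At a step vertex $v$, write $Y_i=Y_{u_i}$ and do the following.

**Align pairs.** The *window* at position $x$ of a string consists of those positions among $x,\dots,x+B-1$ that exist. It is *full* if all $B$ exist. Position $x$ of $Y_i$ *matches* position $y$ of $Y_j$ if either

- both windows are full and agree in at least $0.8B$ places, or
- neither window is full and $|Y_i|-x=|Y_j|-y$.

For $i<j$, use dynamic programming to find a largest set $\mathcal A_{ij}$ of matching pairs that is strictly increasing in both coordinates.

**Form columns.** A *column* is a tuple of positions $(x_i)_{i\in Q}$, where $Q\subseteq[m]$ and $|Q|\ge3m/4$, such that $(x_i,x_j)\in\mathcal A_{ij}$ for all $i<j$ in $Q$.

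Compare two columns by comparing their positions at a shared index. The result does not depend on the index, because each $\mathcal A_{ij}$ is strictly increasing. Any three columns share an index, so this is a total preorder. Each equivalence class uses at most one position of each $Y_i$, and different classes use different positions.

**Vote.** For each class in order, output the majority of the bits at its positions, listed by index. The resulting string is $Y_v$.

A column is determined by $Q$ and one of its positions, so the columns can be enumerated in polynomial time. Also $|Y_v|\le\frac4{3m}\sum_i|Y_i|$, and no input is listed more than $m/2$ times. By induction, $|Y_v|$ is at most the total length of the leaf strings below $v$. Hence the algorithm runs in polynomial time.

### 2.3 Diluted subtrees for one site

Define the *ideal estimate* by $Z_v(s)=\sigma_v(s)$ at leaves and
$$Z_v(s)=\mathrm{Maj}(Z_{u_1}(s),\dots,Z_{u_m}(s))$$
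at step vertices. The string $Z_v$ lists these values over the sites present at $v$. It is used only in the analysis.

Every site is *sound* at a leaf. A site is *sound* at a step vertex $v$ if its character flips on no $\tau$-edge of the step and it is sound at all but at most one input. Thus soundness means that there is a flip-free diluted subtree below $v$.

A site is *quiet* at $v$ if it flips on no $\tau$-edge of the step and is sound at every input. Both notions depend only on the character.

**Lemma 4.** Fix a site $s$.

(a) If $s$ is sound at $v$, then $Z_v(s)=\sigma_v(s)$. Moreover $\Pr[s\text{ is unsound at }v]\le4mg$.

(b) For every set $U$ of step vertices, $\Pr[s\text{ is unsound at every }v\in U]\le q^{|U|}$.

(c) For every such $U$, $\Pr[s\text{ is quiet at no }v\in U]\le10^{-3|U|}$.

*Proof.* (a) Both statements follow by induction. For the second, use $2mg+\binom m2(4mg)^2\le4mg$.

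(b) Call an unsound step vertex *terminal* if its step contains a flip. At each other unsound step vertex, choose two unsound inputs. Close $U$ under these choices. This gives a forest on $j\ge|U|$ vertices, each with zero or two children, so at least $j/2$ vertices are terminal.

Listing the choices in breadth-first order shows that there are at most $m^{2j}$ such forests. Since steps are edge-disjoint, for nonempty $U$ the probability is at most
$$\sum_{j\ge|U|}m^{2j}(2mg)^{j/2}\le q^{|U|}.$$

(c) If $s$ is not quiet at $v$, it is unsound at $v$ or at an input of $v$. Choose one such vertex for each $v\in U$. No vertex is chosen more than twice. By (b), the probability is at most $(m+1)^{|U|}q^{|U|/2}$. ∎

## 3. Deterministic analysis of one step

Identify the sites of $v$ with $1,\dots,N$. Divide them into consecutive *blocks* of $B$ sites, the last possibly shorter. We identify blocks with their indices in $\mathbb Z$.

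### 3.1 Faults and damage

A block of a step vertex $v$ can have three types of *fault*.

1. It is *touched* if one of its sites is deleted, or triggers an insertion, somewhere in the step of $v$.
2. It is *noisy* if more than $B/100$ of its sites are not quiet at $v$.
3. It is *repeated* if it lies in a repetitive interval of blocks.

An interval $J$ of blocks is *repetitive* if it contains $\lceil|J|/5\rceil$ pairs of full windows of $X_v$, starting at positions $(x_j,y_j)$, such that
$$x_j\ne y_j,\qquad x_{j+1}\ge x_j+B,\qquad y_{j+1}\ge y_j+B,$$
and the two windows in each pair agree in at least $0.7B$ places.

Let $F_v$ be the set of faulty blocks.

Let $K$ be a set of blocks of $v$, and let $G$ be the set of sites outside these blocks. A string $Y$ is a *copy at $v$ with damage $K$* if either $G=\emptyset$, or there is a strictly increasing map $\pi:G\to\{1,\dots,|Y|\}$ with the two properties below. We add the sentinel values $\pi(0)=0$ and $\pi(N+1)=|Y|+1$.

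- **(C1)** $Y(\pi(s))=\sigma_v(s)$ for every $s\in G$ that is sound at $v$.
- **(C2)** $\pi(b)-\pi(a)-1\le3(b-a-1)$ for consecutive elements $a<b$ of $G\cup\{0,N+1\}$.

In particular, adjacent undamaged sites have adjacent images.

We will define $K_v$ and $\pi_v$ recursively so that $Y_v$ is a copy with damage $K_v$. At a leaf, $K_v=\emptyset$ and $\pi_v$ is the identity.

Suppose this has been done at the inputs of $v$. Let $H_i$ be the set of untouched blocks of $v$ that have a site lying, at $u_i$, in a block of $K_{u_i}$. A site $x$ of $v$ in an untouched block outside $H_i$ is present and undamaged at $u_i$. Write $\pi_i(x)$ for its image in $Y_i$, and put $\pi_i(0)=0$ and $\pi_i(N+1)=|Y_i|+1$.

For $H\subseteq\mathbb Z$ and an integer $w\ge1$, define the *shadow*
$$\mathrm{Sh}_w(H)=\bigcup\{J:\ J\subset\mathbb Z\text{ a finite interval},\ |H\cap J|\ge|J|/w\}.$$
It contains $H$. Now define:

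- $K_v$ is the set of blocks of $v$ that lie in $\mathrm{Sh}_{tM}(F_v)$ or in at least $m/8$ of the sets $\mathrm{Sh}_t(H_i)$;
- $K_v^+\supseteq K_v$ is the set of blocks of $v$ that lie in at least one of these $m+1$ shadows.

Say that index $i$ is *good at* a site $s$ if the block of $s$ lies in neither $\mathrm{Sh}_{tM}(F_v)$ nor $\mathrm{Sh}_t(H_i)$. Say that a site is *$i$-clean* if its window meets no block of $F_v\cup H_i$.

### 3.2 Good indices are aligned correctly

**Lemma 5.** Let $i$ be good at $s$. Let $I$ be a possibly empty interval of sites such that $I\cup\{s\}$ is an interval.

(a) At most $0.04|I|$ sites of $I$ fail to be $i$-clean. In particular, $s$ is $i$-clean.

(b) If $I=\{a+1,\dots,b-1\}$ with $a<b$, and $\pi_i(a)$ and $\pi_i(b)$ are defined, then $\pi_i(b)-\pi_i(a)-1\le1.12|I|$.

*Proof.* Suppose the block of $s$ lies outside $\mathrm{Sh}_w(H)$, where $w\ge6$. We claim that at most $4|I|/w$ sites of $I$ have a window meeting a block of $H$.

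Let $J$ consist of the indices of the blocks meeting $I\cup\{s\}$, together with the next index. Then $|J|\le|I|/B+3$ and $|H\cap J|<|J|/w$. If $H\cap J=\emptyset$, the claim is clear. Otherwise $|J|>6$, so $|J|\le2|I|/B$. Each block meets at most $2B$ windows, which gives the claim.

Apply the claim to $H_i$ with $w=t$ and to $F_v$ with $w=tM$. This proves (a).

For (b), the sites of $u_i$ strictly between $a$ and $b$ are exactly the descendants of the sites of $I$. Condition (C2) holds at $u_i$, since $s$ is undamaged there. It allows one position of $Y_i$ for each undamaged site of $u_i$ and three for each damaged site.

Thus a site of $I$ accounts for at most $3M$ positions if its block is touched, at most $3$ if its block is in $H_i$, and one otherwise. The total is at most
$$|I|+3\cdot\frac{4|I|}t+3M\cdot\frac{4|I|}{tM}=1.12|I|.\qquad∎$$

**Lemma 6.** If $i<j$ are both good at $s$, then $(\pi_i(s),\pi_j(s))\in\mathcal A_{ij}$.

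*Proof.* Let $x$ be $i$-clean. By (C2), $\pi_i$ is a translation on the window at $x$.

If this window is full, then so is the window of $Y_i$ at $\pi_i(x)$. By (C1) the two windows differ only at sites that are not quiet. The window meets at most two blocks, neither of them noisy, so there are at most $B/50$ differences.

If the window at $x$ is not full, it contains site $N$. Then (C2) gives $|Y_i|-\pi_i(x)=N-x$.

Call a site *clean* if it is both $i$-clean and $j$-clean. We obtain two facts.

1. For clean $x$, the *true pair* $(\pi_i(x),\pi_j(x))$ is a match.
2. If $x\ne y$ are clean and $(\pi_i(x),\pi_j(y))$ is a match, then the windows of $X_v$ at $x$ and $y$ are full and agree in at least $0.76B$ places.

Suppose the true pair of $s$ is not in $\mathcal A_{ij}$. Let $a<s<b$ be the nearest clean sites whose true pairs are in $\mathcal A_{ij}$, using a sentinel on any side where there is none. Let $I$ be the set of sites strictly between $a$ and $b$, and let $L=|I|$.

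By Lemma 5(a), $I$ has at least $0.92L$ clean sites. By fact 1 and maximality, $\mathcal A_{ij}$ has at least $0.92L$ pairs strictly between those of $a$ and $b$.

By Lemma 5(b), in each of $Y_i$ and $Y_j$ at most $0.2L$ positions in this range are not images of clean sites. So at least $0.52L$ of these pairs have the form $(\pi_i(x),\pi_j(y))$ with $x,y\in I$ clean. Each has $x\ne y$, by the choice of $a$ and $b$.

Keep the first such pair and every $B$-th one after it. This leaves $r\ge\max(1,L/(2B))$ pairs, spaced at least $B$ apart in both coordinates. Their windows lie in the interval $J$ formed by the blocks meeting $I$ and the next block, if there is one. We have $|J|\le L/B+3\le5r$.

By fact 2, $J$ is repetitive. So the block of $s$ is in $F_v$, a contradiction. ∎

**Lemma 7.** $Y_v$ is a copy at $v$ with damage $K_v$. Moreover, if the block of $s$ is outside $K_v^+$, then
$$Y_v(\pi_v(s))=\mathrm{Maj}\big(Y_1(\pi_1(s)),\dots,Y_m(\pi_m(s))\big).\tag{1}$$

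*Proof.* We may assume that some site lies outside the blocks of $K_v$. For each such site $s$, the set $Q(s)$ of good indices has more than $7m/8$ elements. By Lemma 6, $(\pi_i(s))_{i\in Q(s)}$ is a column. Let $\pi_v(s)$ be the rank of its class. This map is strictly increasing because each $\pi_i$ is. Outside $K_v^+$ we have $Q(s)=[m]$, which gives (1).

If $s$ is sound at $v$, then all but at most one of the bits in its column equal $\sigma_v(s)$. These are more than $m/2$ votes, which proves (C1).

For (C2), take consecutive $a<b$, and put $Q(0)=Q(N+1)=[m]$. At least one of $a,b$ is a real site. By Lemma 5(b), for each $i\in Q(a)\cap Q(b)$ there are at most $1.12(b-a-1)$ positions strictly between $\pi_i(a)$ and $\pi_i(b)$.

Since $|Q(a)\cap Q(b)|>3m/4$, every class strictly between $\pi_v(a)$ and $\pi_v(b)$ uses more than $m/2$ of these positions. Different classes use different positions. So there are at most $2.24(b-a-1)$ such classes. ∎

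## 4. Faults are jointly rare

Let $A,S\subset\mathbb Z$ be finite. Say that $A$ is *$w$-attached* to $S$ if $A$ lies in a union $U$ of intervals, each meeting $S$, with $|U|\le w|A|$.

We use the standard fact that an inclusion-minimal cover of a finite set by intervals splits into two families of pairwise disjoint intervals.

**Lemma 8.**

(a) At most $2^{3|S|+2wa}$ sets of size $a$ are $w$-attached to $S$.

(b) If $S\subseteq\mathrm{Sh}_w(H)$, then some $A\subseteq H$ is $2w$-attached to $S$ and satisfies $|S|\le2w|A|$.

*Proof.* (a) Every maximal run of $U\setminus S$ is adjacent to a point of $S$. Assign it to one such point, on the left or the right. Then $U\cup S$ is determined by $2|S|$ nonnegative run lengths with sum at most $wa$. There are at most $2^{2|S|+wa}$ choices for these, and then at most $2^{|S|+wa}$ choices for $A$.

(b) Take a minimal cover of $S$ by intervals $J$ with $|H\cap J|\ge|J|/w$. Let $U$ be its union and let $A=H\cap U$. Every point is covered at most twice, so $|S|\le|U|\le\sum|J|\le2w|A|$. ∎

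A *cell* is a pair consisting of a step vertex and one of its blocks.

**Lemma 9.** For every $\delta\in(0,1)$ there are $B$ and $p_0>0$, depending only on $\delta$ and $f$, such that the following hold.

(a) Given the history of all steps preceding that of $v$ in breadth-first order, the blocks of $v$ are touched independently, each with probability at most $\delta$.

(b) Given the whole history, any fixed set $W$ of cells is entirely noisy with probability at most $\delta^{|W|}$.

(c) Statement (b) also holds with "repeated" in place of "noisy".

*Proof.* (b) For a site $s$, let $U_s$ be the set of vertices at which $s$ lies in a cell of $W$. Let $R_s$ count the vertices of $U_s$ at which $s$ is not quiet. Expanding $2^{R_s}$ as a sum over subsets and using Lemma 4(c) gives
$$\mathbb E\,2^{R_s}\le(1+10^{-3})^{|U_s|}.$$
The $R_s$ are independent, and $\sum_s|U_s|\le B|W|$. By Markov's inequality, the probability is at most $(e^{B/1000}2^{-B/100})^{|W|}$. This is at most $\delta^{|W|}$ for large $B$.

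(c) First consider a single string with independent bits, each taking either value with probability at most $0.6$. Fix an interval $J$ and $j=\lceil|J|/5\rceil$ candidate pairs of windows.

The $jB$ pairs of compared positions increase strictly in both coordinates, so their larger endpoints are distinct. No position is compared with itself. Reveal the bits from left to right. Each comparison is then an agreement with conditional probability at most $0.6$.

By Hoeffding's inequality and a union bound, for large $B$,
$$\Pr[J\text{ is repetitive}]\le\binom{B|J|}{j}^2e^{-jB/50}\le\big((5eB)^2e^{-B/50}\big)^j\le\delta_1^{|J|},$$
where $\delta_1\to0$ as $B\to\infty$. These events are independent for disjoint intervals.

Suppose all blocks in a nonempty set $S$ are repeated. Then there is a disjoint family of repetitive intervals, each meeting $S$, of total length $a\ge|S|/2$. Its union is 1-attached to $S$. By Lemma 8(a) there are at most $2^{8a}$ choices for the union, and there are at most $2^a$ ways to cut it into intervals. Therefore
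$$\Pr[\text{all blocks of }S\text{ are repeated}]\le\sum_{a\ge|S|/2}(2^9\delta_1)^a\le\delta_2^{|S|},\tag{2}$$
where $\delta_2\to0$ as $B\to\infty$.

Now consider the tree. Choose $r\ge1$ with $(1-2f)^r\le1/5$. Split $W$ by depth in $\tau$ modulo $r$ and keep the largest class. Group its vertices by their ancestor $r$ levels up, with the vertices of depth less than $r$ forming one group. Each group has at most $2^r$ vertices. In each group keep only the vertex with the most cells. At least $|W|/(r2^r)$ cells remain.

Reveal the characters by increasing depth. Given all values at depth at most $d-r$, the kept vertices at depth $d$ have independent strings. Their bits are independent and take each value with probability at most $0.6$. The one kept vertex of depth less than $r$, if there is one, has a uniform string.

Applying (2) successively bounds the probability by $\delta_2^{|W|/(r2^r)}$. This is at most $\delta^{|W|}$ for large $B$.

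(a) Independence is part of the model. A step has at most $2m/f$ edges of $T$, so a block is touched with probability at most $4mBp_0/f$. Choose $p_0$ after $B$. ∎

## 5. Damage does not accumulate

**Proposition 10.** For every $\varepsilon>0$ there are $B$ and $p_0>0$, depending only on $\varepsilon$ and $f$, such that for every $\tau$ with at least two leaves, every root length, and every set $S$ of root blocks,
$$\Pr[S\subseteq K_\rho^+]\le\varepsilon^{|S|}.$$

*Proof.* Suppose $\emptyset\ne S\subseteq K_\rho^+$. We build a witness for this event, show that it contains many faults, and then count witnesses.

**The witness.** Put $S_\rho=S$ and work downwards. At a step vertex $v$ with $S_v\ne\emptyset$, apply Lemma 8(b) to $S_v\cap\mathrm{Sh}_{tM}(F_v)$ and to each $S_v\cap\mathrm{Sh}_t(H_i)$. This gives sets $A_0\subseteq F_v$ and $A_i\subseteq H_i$, all $2tM$-attached to $S_v$.

Label each block of $A_0$ with one type of fault that it has.

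For $i\ge1$, the sites of a block of $A_i$ are consecutive at $u_i$, so they meet at most two blocks there. Label the block "first" or "last" so as to point to one that is in $K_{u_i}$. Let $S_{u_i}\subseteq K_{u_i}$ be the set of blocks pointed to. A block of $u_i$ meets at most three untouched blocks of $v$, so
$$|A_i|\le3|S_{u_i}|.\tag{3}$$
If $u_i$ is a leaf, then $A_i=\emptyset$.

Call the labelled tuple $(A_0,\dots,A_m)$ the *record* at $v$. Put $\phi_v=|A_0|$ and $\psi_v=\sum_{i\ge1}|A_i|$. The *size* of the record is $a_v=\phi_v+\psi_v$. Every block of $S_v$ is in some shadow, so
$$|S_v|\le2tM\,a_v.\tag{4}$$

**A constant fraction of the witness consists of faults.** For $v\ne\rho$ we have $S_v\subseteq K_v$. So each block of $S_v$ outside $\mathrm{Sh}_{tM}(F_v)$ lies in at least $m/8$ of the other shadows. Lemma 8(b) gives
$$|S_v|\le2tM\phi_v+\frac{16t}m\psi_v.$$
Let $\Phi=\sum_v\phi_v$. Summing (3), and using $48t/m\le1/2$, we get
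$$\sum_v\psi_v\le3\sum_{v\ne\rho}|S_v|\le6tM\Phi+\frac12\sum_v\psi_v.$$
Hence the total size $a=\sum_va_v$ satisfies
$$\frac{|S|}{2tM}\le a\le13tM\,\Phi.\tag{5}$$

**Encoding.** Fix $S_v$ and a size $a_v$ satisfying (4). By Lemma 8(a), the number of labelled tuples of $2tM$-attached sets of this total size is at most
$$(m+1)^{a_v}\,2^{3(m+1)|S_v|+4tMa_v}\,3^{a_v}\le C_1^{a_v},$$
where $C_1$ depends only on $f$. Number these tuples by a fixed rule depending only on $S_v$ and $a_v$.

The *code* of a witness lists the size and the number of each record, in breadth-first order. All codes of total size $a$ belong to a fixed set of at most $(2C_1)^a$ sequences. This set depends on neither the history nor $B$.

**The probability of one code.** Fix a code of total size $a$. Decode it while revealing the history one step at a time, in breadth-first order. When we reach $v$, the set $S_v$ and the record at $v$ are determined by the code and the earlier steps. If decoding becomes impossible, stop and reject.

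Call the code *valid* if decoding succeeds, it produces at least $a/(13tM)$ cells with fault labels, and all these labels are true. In that case one of the three labels occurs at least $z=a/(39tM)$ times.

Let $R$ be the number of decoded cells labelled "touched". By Lemma 9(a) and successive conditioning,
$$\mathbb E\big[\delta^{-R}\,\mathbf 1\{\text{all these cells are touched}\}\big]\le1.$$
So the probability that $R\ge z$ and all these labels are true is at most $\delta^z$.

For the other two labels, condition on the whole history. This fixes the decoded cells, and Lemma 9(b) and (c) give the same bound. Thus the code is valid with probability at most $3\delta^z$.

By (5),
$$\Pr[S\subseteq K_\rho^+]\le\sum_{a\ge|S|/(2tM)}3\big(2C_1\delta^{1/(39tM)}\big)^a.$$
This is at most $\varepsilon^{|S|}$ when $\delta$ is small enough in terms of $\varepsilon$ and $f$. ∎

We now show that the algorithm nearly reproduces the ideal estimate.

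**Proposition 11.** For every $\eta\in(0,1)$ there are $B,p_0,c,C>0$, depending only on $\eta$ and $f$, with the following property. Given $N_\rho=N$, with probability at least $1-Ce^{-cN}$ the string $Y_\rho$ can be turned into $Z_\rho$ by at most $\eta N$ insertions and deletions.

*Proof.* This is trivial if $\tau$ is a single leaf or $N=0$. Otherwise choose $R$ with $2^{-R}\le\eta/16$. Let $V$ consist of the first $R$ generations of step vertices. Then $|V|\le m^R$, and $N_v\le M^RN$ for all $v\in V$.

Put $\xi=\eta/(8m^R)$. For $v\in V$, apply Proposition 10 to the subtree at $v$, conditionally on $N_v$. A union bound over sets of blocks gives
$$\Pr\big[B|K_v^+|>\xi N\big]\le2^{M^RN/B+1}\,\varepsilon^{\xi N/B}\le2e^{-N/B},$$
provided $\varepsilon$ is small in terms of $M,R,\xi$. This choice of $\varepsilon$ does not involve $B$, and it determines $B$ and $p_0$.

So, except with probability $Ce^{-cN}$, at most $\eta N/8$ root sites lie in a block of $K_v^+$ for some $v\in V$.

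Call a root site *fragile* if it is unsound at every vertex of some chain $\rho=v_0,\dots,v_{R-1}$ of step vertices, each an input of the previous one. By Lemma 4(b), this has probability at most $(mq)^R\le2^{-R}$, independently for different sites. By Hoeffding's inequality, at most $\eta N/8$ sites are fragile, except with probability $e^{-cN}$.

Let $G'$ be the set of remaining root sites, so $N-|G'|\le\eta N/4$. A site $s\in G'$ is never in a touched block at a vertex of $V$. Hence it is present at every vertex of $V$.

Suppose $Y_v(\pi_v(s))\ne Z_v(s)$ at some $v\in V$. By (C1) and Lemma 4(a), $s$ is unsound at $v$. By (1), the same discrepancy occurs at some input, which cannot be a leaf. A discrepancy at $\rho$ would therefore make $s$ fragile.

So $G'$ gives a common subsequence of $Y_\rho$ and $Z_\rho$. By (C2), $|Y_\rho|\le|G'|+3(N-|G'|)$. Hence $4(N-|G'|)\le\eta N$ insertions and deletions suffice. ∎

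**Proof of Theorem 1.** Assume $\eta<1$, and apply Proposition 11 with $\eta/2$. By Lemma 4(a) and Hoeffding's inequality, $Z_\rho$ and $X_\rho$ differ in at most $(4mg+\eta/2)k$ places, except with probability $e^{-\eta^2k/2}$. Take $C_0=4m$. ∎

## 6. Recovering the topology

Put $\ell(e)=-\ln(1-2p_{\rm sub}(e))$. Write $\ell(x,y)$ and $\lambda(x,y)$ for the sums along the path from $x$ to $y$.

We require $p_0\le\Delta^2/20$. Since $|\ell(e)-\lambda(e)|\le2p_0$ and $\lambda(e)\ge\Delta$,
$$|\ell(x,y)-\lambda(x,y)|\le\frac\Delta{10}\,\lambda(x,y).\tag{6}$$
Thus $p_{\rm sub}(e)\ge f:=\Delta/8$, and a path of $\lambda$-length at most $3\lambda_0$ has net flip probability at most $g_0$.

### 6.1 Comparing two estimates

Call a tree $\tau$ as in Section 2.1 *usable* if all its edges have $\lambda$-length at most $3\lambda_0$. A single leaf is usable. Write $Y_\tau$ and $Z_\tau$ for the estimates at its root $y$. By Lemma 4(a),
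$$\beta_\tau:=-\ln\mathbb E[Z_\tau(s)\sigma_y(s)]\in[0,\ln2].$$

Two usable trees $\tau,\tau'$ with roots $y,y'$ are *separated* if $\tau$, $\tau'$ and the path from $y$ to $y'$ are pairwise edge-disjoint in $T$. Since $\mathrm{Maj}$ is odd, $Z_\tau(s)\sigma_y(s)$ depends only on the flips inside $\tau$. For separated trees, independence therefore gives
$$\gamma(\tau,\tau'):=-\ln\mathbb E[Z_\tau(s)Z_{\tau'}(s)]=\beta_\tau+\ell(y,y')+\beta_{\tau'}.\tag{7}$$

**Lemma 12.** There are $B,p_0,c,C>0$, depending only on $\Delta$, and a polynomial-time function $\hat\gamma$ of $(Y_\tau,Y_{\tau'})$, such that for separated usable trees and every $N_0\ge1$,
$$\Pr\Big[\big|\hat\gamma-\min(\gamma,10)\big|>\frac\Delta{100}\ \text{ and }\ \min_vN_v\ge N_0\Big]\le Ce^{-cN_0}.$$

*Proof.* Let $\mathrm{ed}_\Lambda$ be the edit metric in which a substitution costs 1 and an insertion or deletion costs $\Lambda\ge1$. Put
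$$\mu=\tfrac12(1-e^{-\gamma})\le\tfrac12,\qquad N=\max(N_y,N_{y'}).$$
Fix a small $\xi>0$, and choose $\Lambda$ with $\ln(2e\Lambda)/\Lambda\le\xi^2/8$. Each exceptional event below, intersected with $\{\min_vN_v\ge N_0\}$, has probability at most $Ce^{-cN_0}$.

*Lower bound.* Condition on the history. An alignment of $Z_\tau$ with $Z_{\tau'}$ that leaves more than $N/\Lambda$ symbols unpaired costs more than $N$. An alignment is determined by its unpaired symbols, so there are at most $(2e\Lambda)^{N/\Lambda}$ other alignments.

In a fixed alignment, a pair disagrees with probability $\mu$ if it consists of the same site, and with probability $1/2$ otherwise. So the expected cost is at least $\mu N$. The cost depends on at most $2N$ independent characters, each of which can change it by at most 2.

By McDiarmid's inequality, the cost is below $(\mu-\xi)N$ with probability at most $e^{-\xi^2N/4}$. By a union bound, outside an exceptional event,
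$$\mathrm{ed}_\Lambda(Z_\tau,Z_{\tau'})\ge(\mu-\xi)N.$$

*Upper bound when $\lambda(y,y')\le20$.* The path has at most $20/\Delta$ edges. Fix $\zeta>0$ and require $p_0\le\zeta/4$. Outside an exceptional event, the number of indels on each of these edges is at most $\zeta$ times the length of the parent string.

If $\zeta$ is small in terms of $\xi,\Lambda,\Delta$, then all lengths on the path are at most $2N$, and the path has at most $\xi N/\Lambda$ indels in total. Align the sites common to $y$ and $y'$. By Hoeffding's inequality, outside an exceptional event,
$$\mathrm{ed}_\Lambda(Z_\tau,Z_{\tau'})\le(\mu+2\xi)N.$$

*The estimator.* Apply Proposition 11 to both trees with $\eta=\xi/(2\Lambda)$, and set
$$\hat\mu=\frac{\mathrm{ed}_\Lambda(Y_\tau,Y_{\tau'})}{\max(|Y_\tau|,|Y_{\tau'}|,1)}.$$
Outside the exceptional events, the triangle inequality gives $\hat\mu\ge\mu-5\xi$. If $\lambda(y,y')\le20$, it also gives $\hat\mu\le\mu+5\xi$. If instead $\lambda(y,y')>20$, then $\gamma>10$ by (6) and (7).

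Let $\hat\gamma=-\ln\max(1-2\hat\mu,e^{-10})$. This is a nondecreasing Lipschitz function of $\hat\mu$, bounded by 10. Taking $\xi$ small in terms of $\Delta$ proves the lemma. ∎

### 6.2 Merging with exact short distances

We use a forest-merging scheme in the manner of Mihaescu, Hill and Rao [MHR].

For a set $U$ of leaves, let $T_U$ be the subtree of $T$ that it spans. The *nodes* of $T_U$ are its leaves and its vertices of degree 3. Its *links* are the paths between adjacent nodes. A singleton $\{x\}$ has one degenerate link $xx$.

We maintain a partition of the leaves, starting from singletons, such that:

- the trees $T_U$ are vertex-disjoint;
- their topologies are known;
- every link has $\lambda$-length at most $3\lambda_0$.

In each round, choose two links in different parts at minimum $\lambda$-distance. Break ties by a fixed rule based on the labelled topologies. Subdivide each of the two links, unless it is degenerate, and join them by a new link.

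**Lemma 13.** Each round preserves the three properties. It can be carried out knowing only which pairs of nodes are at $\lambda$-distance at most $1/4$, and those distances.

*Proof.* Contract each $T_U$ to a marked vertex, and suppress the root of $T$ if it is unmarked. In the resulting tree, all leaves are marked and all unmarked vertices have degree 3.

Some two marked vertices are at most two edges apart. This is clear if no vertex is unmarked. Otherwise, root the tree at a marked vertex and take the two children of a deepest unmarked vertex. Restoring the root of $T$, we find two parts joined by at most three edges of $T$. So the chosen links are at distance at most $3\lambda_0$.

Let $P$ be the path joining the chosen links, which belong to parts $U$ and $U'$. By minimality, the interior of $P$ meets none of the trees of the partition. In a non-singleton part, all $T$-edges at a node already belong to that part's tree. So $P$ attaches in the interior of each nondegenerate chosen link.

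Hence $T_{U\cup U'}=T_U\cup P\cup T_{U'}$ has the constructed topology, and all three properties are preserved.

The distance between disjoint links $xy$ and $x'y'$ equals
$$\tfrac12\big(\lambda(x,x')+\lambda(y,y')-\lambda(x,y)-\lambda(x',y')\big).$$
For every minimizing pair, all four terms are at most $9\lambda_0\le1/4$. So it suffices to minimize over the pairs for which the four terms are known. ∎

### 6.3 Computing the short distances

The indel process need not be reversible, and we do not know where the root is. We use medians to discard estimates computed against the direction of evolution.

Let $x$ be a node of degree 3 in $T_U$, and orient $T_U$ away from $x$. In each of the three directions from $x$, list the four nodes that are three links from $x$, repeating any leaf reached earlier. Keep three of the four by a fixed rule. Each kept node, together with the rooted subtree beyond it, is a *probe* of $x$.

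If $x$ is a leaf, give it three formal directions, and let all nine probes be $\{x\}$.

**In each direction at most one probe is unusable.** Single leaves are usable. Two non-leaf probes of $x$ are disjoint, and the path between their roots uses no edge of either. This path leaves at least one of the two roots through its parent edge in $T$. The probe at that root consists of $T$-descendants of the root, so it is usable.

Run the algorithm of Section 2.2 on every probe, ordering children by smallest leaf label.

Choose one probe $\tau_i$ of $x$ in each direction $i=1,2,3$. For $\{i,j,l\}=\{1,2,3\}$ put
$$\hat\alpha_i=\tfrac12\big(\hat\gamma(\tau_i,\tau_j)+\hat\gamma(\tau_i,\tau_l)-\hat\gamma(\tau_j,\tau_l)\big).$$
If the three probes are usable, then by (7) the same formula with $\gamma$ in place of $\hat\gamma$ gives
$$\alpha_i=\ell(x,\text{root of }\tau_i)+\beta_{\tau_i}\le1.$$
The three values of $\gamma$ are then at most 2, so truncation at 10 does not affect them. For a leaf $x$, put $\hat\alpha_i=\alpha_i=0$.

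Make the same choices, written with primes, at another node $x'$ in any part. For directions $i$ and $j$ form
$$E=\hat\gamma(\tau_i,\tau'_j)-\hat\alpha_i-\hat\alpha'_j.$$
This depends on eight indices, each with three values: $i$, $j$, and the six choices of probe.

Call a choice of probe *bad* if the probe is unusable. Call $i$ bad if $x$ has degree 3 and direction $i$ starts along the $T$-path to $x'$. Define bad $j$ symmetrically. Each index has at most one bad value, and that value does not depend on the other indices.

Assume that the estimate of Lemma 12 is accurate for all separated usable pairs of probes. If no index is bad, then every pair used in $E$ is separated. By (7),
$$\big|E-\min\big(\ell(x,x'),\,10-\alpha_i-\alpha'_j\big)\big|\le\Delta/25.$$
By (6), every such value $E$ satisfies:

- $|E-\lambda(x,x')|<\Delta/2$ if $\lambda(x,x')\le1$;
- $E>1/2$ if $\lambda(x,x')>1$.

Take medians over the eight indices, one index at a time. A median of three numbers lies in any interval containing two of them. So the iterated median satisfies the same two statements.

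Rounding it to the nearest multiple of $\Delta$ tells us whether $\lambda(x,x')\le1/4$, and if so gives the exact value.

**Proof of Theorem 2.** Run the merging scheme with these estimated distances, stopping if no merge is available. It takes at most $n-1$ rounds and polynomial time.

Compare this with the run that uses the true distances. That run is determined by the model, so it is not random. Over all its rounds it has $O(n^3)$ separated usable pairs of probes. If Lemma 12 is accurate for all these pairs, then by induction the two runs coincide. By Lemma 13 the output is then correct.

So the probability of a wrong output together with $\min_vN_v\ge N_0$ is $O(n^3e^{-cN_0})$. Take $N_0$ to be a large multiple of $\log n$. ∎

## 7. The sequence length

**Proof of Theorem 3(a).** Let $\nu\in\{0,1,2\}$ be the number of descendants of one site across one edge. For $0\le a\le1$,
$$\mathbb Ee^{-a\nu}=e^{-a}\big(1+p_{\rm del}(e^a-1)\big)\big(1+p_{\rm ins}(e^{-a}-1)\big)\le e^{-a(1-b-2pa)}.$$
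Put $a_0=1/(1+pD)$ and $\theta=1-b-2pa_0\in[1/2,1]$. Then $\theta^D\ge e^{-2bD-4}$.

Iterating the bound along the path from the root to $v$ gives $\mathbb Ee^{-a_0N_v}\le e^{-a_0\theta^Dk}$. By Markov's inequality,
$$\Pr[N_v<C\log n]\le\exp\Big(C\log n-\frac{k\,e^{-2bD-4}}{1+pD}\Big).$$
For large $C'$ this is at most $1/(4n^2)$. Sum over the fewer than $2n$ vertices and apply Theorem 2. ∎

Vanishing strings were noted as an obstruction in [ABH, GZ], when deletions dominate or the tree is very deep. The next proof uses the fact that the obstruction appears much earlier, because it is enough for one of polynomially many lineages to die out.

**Proof of Theorem 3(b).** Let $h=\lfloor\frac14\log_2n\rfloor$. Take the complete binary tree of depth $h$, and attach a caterpillar of depth $D-h$ at each of its leaves. This tree has at most $n^{1/4}(\sqrt n+1)\le n$ leaves.

Split leaves of depth less than $D$ until there are exactly $n$. This is possible since $2^D\ge n$. When $n=2^D$, the result is the complete binary tree.

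On each caterpillar, mark the spine vertex of depth $D-2$. It has at least three leaves below it. It lies at least $D/2$ levels below depth $h$.

*Case 1: $k\le pD\ln n/1280$.* Let $u_j$ be the probability that a site has a descendant after $j$ edges of a fixed path. Then $u_0=1$ and
$$u_{j+1}=1-\big(1-(1-p)u_j\big)(1-pu_j)=u_j-p(1-p)u_j^2.$$
Hence $1/u_j\ge1+pj/2$. For $j\ge D/2$ this gives $1-u_j\ge e^{-4/(pD)}$.

So a string of length at most $40k$ at depth $h$ becomes empty by the marked vertex with probability at least $e^{-160k/(pD)}\ge n^{-1/8}$.

Every vertex has $\mathbb EN_v=k$. Apply Markov's inequality twice. With probability at least $0.95$, at least half of the vertices at depth $h$ have length at most $40k$. These are at least $n^{1/4}/4$ vertices, and given their lengths their subtrees evolve independently. So some marked vertex is empty with probability at least $0.95-o(1)$.

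Condition on such an outcome on the unlabelled tree, and choose three leaves below an empty marked vertex. Their strings are empty. The three cyclic permutations of their labels are equally likely and give the same data. They also give three different unrooted topologies, as the quartet with any outside leaf shows.

Therefore the success probability is at most $0.05+1/3+o(1)<1/2$.

*Case 2: $k\le(\ln n)/20$.* This is the standard counting argument. With probability at least $0.9$, the leaf strings have total length at most $10nk$. Writing them with separators shows that there are at most $3^{11nk+1}$ such data sets.

An unrooted binary tree with $n$ leaves has at most $4^n$ automorphisms. So each labelled topology has prior probability at most $4^n/n!$. The success probability is at most
$$0.1+3^{11nk+1}\,4^n/n!=0.1+o(1).$$

If $k\le c(1+pD)\log n$ and $c$ is a small enough absolute constant, then one of the two cases applies. ∎
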